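\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ff}{\mathfrak{f}}

\begin{document}

\begin{center}
{\Large\bf Rigidity of the Instanton Structure of Einstein Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf ABSTRACT}
\medskip

The curvature of a four-dimensional Einstein manifold splits into an $SU(2)_+$ instanton and an $SU(2)_-$ anti-instanton. Park, Shin and Yang observed that these self-duality equations persist in a five-dimensional Kaluza-Klein metric when one block of its curvature vanishes. We solve this condition for Einstein metrics, allowing an arbitrary gauge field, scalar field and cosmological constant. Even locally, the metric has constant curvature, is a Ricci-flat product, or is K-contact. It follows that the only closed four-dimensional bases are the Ricci-flat manifolds and the K\"ahler-Einstein del Pezzo surfaces. The condition says that the electric part of the Weyl tensor along a Killing field vanishes, so it makes sense in every dimension. We prove that a closed Einstein manifold of positive scalar curvature with such a Killing field is a spherical space form or is Sasaki-Einstein. This removes the assumption of constant length from the theorem of Boyer and Galicki.

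\section{Introduction}

Kaluza-Klein theory assembles a four-dimensional metric, an electromagnetic field and a scalar field into one five-dimensional metric. The field equations pass from one description to the other without loss. Structures that exist only in four dimensions need not do so, and the most important of them is self-duality. A four-dimensional metric is Einstein exactly when the $SU(2)_+$ part of its spin connection is self-dual and the $SU(2)_-$ part is anti-self-dual \cite{ahs,oh-yang}. The two instanton numbers then determine the Euler characteristic and the signature.

Park, Shin and Yang \cite{psy} asked what becomes of this structure, and of the stability they associate with it, in five dimensions. They expanded the curvature of a Kaluza-Klein metric in the basis of 't Hooft symbols and noted that the self-duality equations continue to hold if a mixed block $\ff_{(+-)}$ vanishes. They examined the special cases of a constant scalar field and of a vanishing gauge field, but did not determine which Einstein metrics satisfy $\ff_{(+-)}=0$. The block is a sum of contributions from the four-dimensional Ricci tensor, the gauge field and the scalar field, so one might expect many solutions in which they cancel.

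We show that a nonconstant scalar field allows this cancellation only in spaces of constant curvature. The proof is local and holds for every sign of the cosmological constant. It reduces the problem to two familiar geometries, Ricci-flat products and K-contact Einstein metrics, and it yields the list of closed four-manifolds whose instanton structure lifts.

In invariant terms the condition reads
\begin{equation}\label{cond}
W(X,K)K=0\qquad\text{for all vectors }X,
\end{equation}
where $W$ is the Weyl tensor and $K$ is the Killing field of the circle. Equivalently, all planes containing $K$ have the same sectional curvature. Our second result solves Eq.~(\ref{cond}) on closed Einstein manifolds of any dimension, and on complete ones when $K$ grows sublinearly. Some global hypothesis is needed here, because the local statement is false from dimension six on.

Two special cases were known. If $|K|$ is constant and the Einstein constant is positive, Eq.~(\ref{cond}) describes a K-contact structure. Boyer and Galicki \cite{bg} proved, using work of Sekigawa \cite{sekigawa}, that a closed K-contact Einstein manifold is Sasakian. Apostolov, Dr\u{a}ghici and Moroianu \cite{adm} gave a proof on the metric cone, and we borrow the idea of working there. If instead one imposes the stronger nullity condition $W(X,Y)K=0$, a closed manifold is Sasakian or a space form by the results of Tanno and Gallot \cite{tanno,gallot} (see Theorem 5.1 in \cite{moroianu}). In five dimensions the nullity condition removes 25 of the 35 components of $W$, while Eq.~(\ref{cond}) removes only 9. We assume neither constant length nor nullity. There is also a four-dimensional Lorentzian antecedent: Haddow \cite{haddow} showed that a non-flat vacuum spacetime cannot be purely magnetic for a shear-free observer.

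Section 2 recalls the setting of \cite{psy} and derives Eq.~(\ref{cond}). Section 3 obtains three identities valid in every dimension. Section 4 treats five dimensions and the consequences for four-manifolds, and section 5 treats higher dimensions. Section 6 discusses the hypotheses and what remains open. Two computations are placed in Appendices A and B.

\section{Instanton structure of Kaluza-Klein metrics}

Let $(N,G)$ be a connected Riemannian Einstein manifold of dimension $n\geq4$, with $\mathrm{Ric}=\Lambda G$, and put $k=\Lambda/(n-1)$. Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
\begin{equation}\label{weyl}
R(X,Y)=W(X,Y)+k\,X\wedge Y,\qquad (X\wedge Y)U=\ip{Y}{U}X-\ip{X}{U}Y.
\end{equation}
The tensor $W$ is trace-free and divergence-free. Repeated indices are summed over an orthonormal frame. For skew endomorphisms we write $\ip{A}{A'}=-\mathrm{tr}(AA')$, so that
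\begin{equation}\label{wedge}
\ip{A}{X\wedge Y}=2\ip{AY}{X}.
\end{equation}

Now take $n=5$. Near a point where a Killing field $K$ is nonzero, we can write $K=\partial/\partial x^5$ and
\begin{equation}\label{kk}
G=e^{-\phi/3}\left(g_{\mu\nu}dx^\mu dx^\nu+e^{\phi}(dx^5+\kappa A_\mu dx^\mu)^2\right),
\end{equation}
where $\kappa$ is a constant and the fields are independent of $x^5$. Thus $|K|^2=e^{2\phi/3}$.\footnote{We always impose all five-dimensional Einstein equations, including the equation for $\phi$ when $\phi$ happens to be constant.} Choose a frame $(e_a,e_5)$, $a=1,\dots,4$, with $e_5=K/|K|$. Following \cite{psy}, expand the horizontal components $R_{abcd}=\ip{R(e_a,e_b)e_d}{e_c}$ of the five-dimensional curvature in the self-dual and anti-self-dual 't Hooft symbols:
\begin{equation}\label{expand}
R_{abcd}=\ff^{ij}_{(++)}\eta^i_{ab}\eta^j_{cd}+\ff^{ij}_{(+-)}\eta^i_{ab}\bar\eta^j_{cd}
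+\ff^{ij}_{(-+)}\bar\eta^i_{ab}\eta^j_{cd}+\ff^{ij}_{(--)}\bar\eta^i_{ab}\bar\eta^j_{cd},
\end{equation}
where $\ff^{ij}_{(+-)}=\ff^{ji}_{(-+)}$. Put $\mathfrak F^{(+)i}_{ab}=\frac14R_{abcd}\eta^i_{cd}$ and $\mathfrak F^{(-)i}_{ab}=\frac14R_{abcd}\bar\eta^i_{cd}$. We say that the instanton structure \emph{lifts} if
\begin{equation}\label{sd}
\mathfrak F^{(\pm)i}_{ab}=\pm\tfrac12\varepsilon_{abcd}\mathfrak F^{(\pm)i}_{cd}.
\end{equation}
These are the equations considered in Sec.~4 of \cite{psy}, and they are equivalent to $\ff_{(+-)}=0$.

The trace-free part of $R_{cacb}$ is $2\ff^{ij}_{(+-)}\eta^i_{ac}\bar\eta^j_{bc}$. The Einstein equation $R_{cacb}+R_{5a5b}=\Lambda\delta_{ab}$ therefore gives
\begin{equation}
\ip{W(e_a,e_5)e_5}{e_b}=-2\,\ff^{ij}_{(+-)}\eta^i_{ac}\bar\eta^j_{bc}.
\end{equation}
The nine matrices $\eta^i_{ac}\bar\eta^j_{bc}$ are a basis of the symmetric trace-free matrices. Hence Eq.~(\ref{sd}) is equivalent to Eq.~(\ref{cond}). From now on we use Eq.~(\ref{cond}), which allows $K$ to have zeros. We assume only that $K$ is not identically zero.

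A unit Killing field $K$ defines a \emph{K-contact} structure if
\begin{equation}\label{kcontact}
(\nabla K)^2X=-X+\ip{X}{K}K.
\end{equation}
The structure is \emph{Sasakian} if in addition $R(X,K)=X\wedge K$. In both cases $K$ is called the Reeb field.

\section{Identities for the magnetic Weyl tensor}

In this section $n$ is arbitrary. For a Killing field $K$ define
\begin{equation}
\Phi X=\nabla_XK,\qquad h=\tfrac12|K|^2,\qquad Z=\mathrm{grad}\,h=-\Phi K,\qquad B_X=W(X,K).
\end{equation}
The endomorphisms $\Phi$ and $B_X$ are skew, and $Z$ is orthogonal to $K$. We call $B$ the magnetic tensor and write $B_i=B_{e_i}$ and $B(X,Y,U)=\ip{B_XY}{U}$. The Killing identity $\nabla_X\Phi=R(X,K)$ gives
\begin{equation}\label{killing}
\nabla_X\Phi=B_X+k\,X\wedge K,\qquad \nabla_XZ=-\Phi^2X-R(X,K)K.
\end{equation}

Assume Eq.~(\ref{cond}). Then $B$ vanishes when any of its three arguments is $K$. Its cyclic sum vanishes by the first Bianchi identity, and $B_ie_i=0$ because $W$ is trace-free. For a skew endomorphism $A$, the cyclic identity applied to $(e_i,Ae_i,Y)$ gives
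\begin{equation}\label{contract}
\ip{B_iAe_i}{Y}=-\tfrac12\ip{B_Y}{A}.
\end{equation}
The second equation in (\ref{killing}) becomes
\begin{equation}\label{hess}
\nabla_XZ=-\Phi^2X-k\left(2hX-\ip{X}{K}K\right).
\end{equation}

We now differentiate Eq.~(\ref{hess}) and use the Ricci identity for $Z$. The terms containing $k$ cancel, as shown in Appendix A, and we obtain the first identity:
\begin{equation}\label{first}
W(X,Y)Z=D_XY-D_YX,\qquad D_X\equiv-(B_X\Phi+\Phi B_X).
\end{equation}
Each $D_X$ is symmetric, with $\mathrm{tr}\,D_X=2\ip{B_X}{\Phi}$. By Eq.~(\ref{contract}), $\ip{D_ie_i}{Y}=\frac12\ip{B_Y}{\Phi}$. Set $X=e_i$ in Eq.~(\ref{first}) and take the inner product with $e_i$. The left side is zero and the right side is $(\frac12-2)\ip{B_Y}{\Phi}$. This gives the second identity:
\begin{equation}\label{second}
\ip{B_Y}{\Phi}=0\qquad\text{for all }Y.
\end{equation}

Define a symmetric bilinear form on skew endomorphisms by
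\begin{equation}
\mathcal W(A,A')=\ip{W(e_i,Ae_i)}{A'}.
\end{equation}
Take the divergence of the vanishing one-form $Y\mapsto\ip{W(Y,K)}{\Phi}$. Since $W$ is divergence-free, the result is
\[
0=\mathcal W(\Phi,\Phi)+\ip{B_i}{B_i+k\,e_i\wedge K}.
\]
The term containing $k$ vanishes by Eq.~(\ref{wedge}) and $B_iK=0$. This gives the third identity:
\begin{equation}\label{third}
|B|^2\equiv\ip{B_i}{B_i}=-\mathcal W(\Phi,\Phi).
\end{equation}

The solutions fall into two classes. Eqs.~(\ref{wedge}), (\ref{killing}) and (\ref{second}) give $d\ip{\Phi}{\Phi}=-4k\,dh$. The trace of Eq.~(\ref{hess}) then becomes
\begin{equation}
\Delta h+2(n+1)k\,h=\text{constant},\qquad \Delta=\nabla_i\nabla_i.
\end{equation}
By unique continuation \cite{aronszajn}, if $h$ is constant on an open set then it is constant on $N$. Hence \emph{either $|K|$ is constant, or $Z\neq0$ on a dense open set.}

If $|K|$ is constant, Eq.~(\ref{hess}) says that $-\Phi^2=k|K|^2$ on $K^\perp$. Since $-\Phi^2$ is nonnegative, $k\geq0$. If $k=0$, then $K$ is parallel. If $k>0$, rescaling to $k=|K|=1$ gives Eq.~(\ref{kcontact}). Conversely, the second equation in (\ref{killing}) shows that parallel fields and K-contact Reeb fields on Einstein manifolds satisfy Eq.~(\ref{cond}). It remains to study Killing fields of nonconstant length.

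\section{Five-dimensional Einstein manifolds}

{\bf Local rigidity}. \emph{Let $(N,G)$ be a connected five-dimensional Einstein manifold, not necessarily complete. A Killing field $K\not\equiv0$ satisfies Eq.~(\ref{cond}) if and only if one of the following holds:}
\begin{itemize}
\item[(a)] \emph{$G$ has constant curvature;}
\item[(b)] \emph{$\Lambda=0$ and $K$ is parallel;}
\item[(c)] \emph{$\Lambda>0$ and, after constant rescalings of $G$ and $K$, the field $K$ is the Reeb field of a K-contact structure.}
\end{itemize}

By section 3 it suffices to prove that $W=0$ at every point where $Z\neq0$. We will show that the right side of Eq.~(\ref{third}) vanishes at such a point.

Since $Z=-\Phi K$, we have $K\neq0$. Let $H=K^\perp$, a four-dimensional space containing $Z$, and put
\begin{equation}
\Omega=\Phi+|K|^{-2}Z\wedge K.
\end{equation}
Then $\Omega K=0$, so $\Omega$ is the part of $\Phi$ acting within $H$. It is proportional to the electromagnetic field strength. We have $\mathcal W(Z\wedge K,A)=-2\ip{B_Z}{A}$. Each $B_X$ is orthogonal to $\Phi$ by Eq.~(\ref{second}) and to $Z\wedge K$ by Eq.~(\ref{wedge}). Hence the second and third identities become
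\begin{equation}\label{horizontal}
\ip{B_X}{\Omega}=0,\qquad |B|^2=-\mathcal W(\Omega,\Omega).
\end{equation}

Orient $H$ and use $so(H)=su(2)_+\oplus su(2)_-$ to write
\begin{equation}
\Omega=\alpha+\beta,\qquad B_X=B^+_X+B^-_X,
\end{equation}
with $\alpha,B_X^+\in su(2)_+$ and $\beta,B^-_X\in su(2)_-$. Elements of different factors commute and are orthogonal. Elements $A,A'$ of the same factor obey
\begin{equation}\label{clifford}
AA'+A'A=-\tfrac12\ip{A}{A'}\,\mathbf 1_H,\qquad \ip{AZ}{A'Z}=\tfrac14\ip{A}{A'}|Z|^2.
\end{equation}
In components, $B^\pm_{abc}=\frac12B_{abc}\pm\frac14\varepsilon_{bcde}B_{ade}$. Contracting $a$ with $b$ leaves only the trace and the cyclic sum of $B$. Both vanish, so
\begin{equation}\label{traces}
B^+_ae_a=B^-_ae_a=0.
\end{equation}
By Eq.~(\ref{horizontal}) there is a single vector $v\in H$ such that
\begin{equation}\label{v}
\ip{v}{X}=\ip{B_X}{\alpha}=-\ip{B_X}{\beta}\qquad\text{for all }X\in H.
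\end{equation}
Eq.~(\ref{traces}) gives $B^-_a\alpha e_a=\alpha B^-_ae_a=0$, and likewise $B^+_a\beta e_a=0$. Eq.~(\ref{contract}) then yields
\begin{equation}\label{bv}
B^+_a\alpha e_a=-\tfrac12v,\qquad B^-_a\beta e_a=\tfrac12v.
\end{equation}

The part of $D_X$ acting within $H$ is $D^H_X=-(B_X\Omega+\Omega B_X)$. By Eq.~(\ref{clifford}), its terms of equal chirality add up to a multiple of $\ip{B_X}{\Omega}=0$. Thus
\begin{equation}\label{dh}
D^H_X=-2\left(\beta B^+_X+\alpha B^-_X\right).
\end{equation}
Let $W_\alpha$ and $W_\beta$ be the parts of $W(e_a,\alpha e_a)$ and $W(e_a,\beta e_a)$ acting within $H$. The mixed block vanishes, so $W_\alpha\in su(2)_+$ and $W_\beta\in su(2)_-$. Put $(X,Y)=(e_a,\alpha e_a)$, and then $(e_a,\beta e_a)$, in the first identity (\ref{first}) and project to $H$. Using Eqs.~(\ref{traces}), (\ref{bv}) and (\ref{dh}), we find
\begin{equation}
W_\alpha Z=2D^H_a\alpha e_a=2\beta v,\qquad W_\beta Z=2D^H_a\beta e_a=-2\alpha v.
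\end{equation}
Now Eq.~(\ref{clifford}) gives
\begin{align}
\tfrac14|Z|^2\,\mathcal W(\Omega,\Omega)&=\ip{W_\alpha Z}{\alpha Z}+\ip{W_\beta Z}{\beta Z}\nonumber\\
&=2\ip{\beta v}{\alpha Z}-2\ip{\alpha v}{\beta Z}=2\ip{v}{[\alpha,\beta]Z}=0.\label{cancel}
\end{align}
The instanton and anti-instanton contributions cancel because the two $su(2)$ factors commute.

Since $Z\neq0$, Eqs.~(\ref{horizontal}) and (\ref{cancel}) give $B=0$. The first identity then gives $W(X,Y)Z=0$. So $W$ vanishes when any argument is $K$ or $Z$, and it is a trace-free curvature tensor on the three-dimensional space $\{K,Z\}^\perp$. Such a tensor is zero. This proves local rigidity. \hfill$\square$

\medskip
If $N$ is complete, then in case (c) it is closed by Myers' theorem, and hence Sasakian by \cite{bg}. We next specialize to a circle bundle over a closed four-manifold.

\medskip\noindent
{\bf Lifts of closed four-manifolds}. \emph{Let $N$ be a principal circle bundle over a closed connected oriented four-manifold $M$. Suppose that the Kaluza-Klein metric (\ref{kk}) is Einstein and satisfies Eq.~(\ref{sd}). Then $\phi$ is constant, and there are two possibilities. Either $g$ is Ricci-flat and $F=dA$ vanishes, or, for one orientation of $M$, the metric $g$ is K\"ahler-Einstein with positive scalar curvature and $F$ is a nonzero constant multiple of its K\"ahler form. Every such $(M,g)$ occurs.}

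\medskip
If $\Lambda\leq0$, Bochner's theorem on Killing fields shows that $K$ is parallel and $\Lambda=0$. This is the first possibility. Let $\Lambda>0$ and normalize $k=1$. We first check that $|K|$ is constant in case (a) as well. The flow of $K$ lifts to the universal cover $\mathbb S^5\subset\mathbb C^3$, where in suitable coordinates it is $z_j\mapsto e^{iw_jt}z_j$. The weights $w_j$ are nonzero because $K$ has no zeros. At time $2\pi/|w_j|$ the lifted flow has a fixed point. The action on $N$ is free, so at that time the flow on $N$ is the identity. The lifted map is then a deck transformation with a fixed point, hence the identity. Therefore $w_i/w_j\in\mathbb Z$ for all $i,j$. The $|w_j|$ are equal and $|K|$ is constant.

Thus $N$ is K-contact, and Sasakian by \cite{bg}. The base of a regular Sasaki-Einstein manifold is K\"ahler-Einstein with positive scalar curvature, and $F$ is proportional to its K\"ahler form. Conversely, a Ricci-flat $M$ lifts to $M\times\mathbb S^1$. A positive K\"ahler-Einstein surface lifts to Kobayashi's Sasaki-Einstein metric on the circle bundle of its canonical bundle (\textbf{9.76} in \cite{besse}). \hfill$\square$

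\medskip
By Tian's theorem \cite{tian}, the surfaces with a positive K\"ahler-Einstein metric are $\mathbb{CP}^2$, $\mathbb{CP}^1\times\mathbb{CP}^1$, and the del Pezzo surfaces obtained by blowing up $m$ points of $\mathbb{CP}^2$ with $3\leq m\leq8$. Table \ref{table} lists their instanton numbers $I^{(\pm)}=\frac14(2\chi\pm3\tau)$, normalized as in \cite{psy}, where $\chi$ is the Euler characteristic and $\tau$ is the signature. Neither $\mathbb S^4$ nor the manifold underlying the Page metric appears. No choice of gauge field and scalar field lifts their instanton structure.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$M$ & $I^{(+)}$ & $I^{(-)}$ & $b_2(N)$\\ \hline
$\mathbb{CP}^2$ & $9/4$ & $3/4$ & $0$\\
$\mathbb S^2\times\mathbb S^2$ & $2$ & $2$ & $1$\\
$\mathbb{CP}^2\#m\overline{\mathbb{CP}^2}$, $3\leq m\leq8$ & $(9-m)/4$ & $(3+5m)/4$ & $m$\\ \hline
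\end{tabular}
\caption{All closed bases with $\Lambda>0$, up to orientation.}
\label{table}
\end{table}

The last column is $b_2(N)=b_2(M)-1$, from the Gysin sequence. With the list in hand, known results decide the stability of these lifts. A closed Sasaki-Einstein five-manifold has at least $b_2(N)$ independent transverse traceless unstable modes for the Einstein-Hilbert action \cite{sww} (see also \cite{ww}). Over $\mathbb{CP}^2$ the lift is a quotient of the round sphere, which is stable. So for $\Lambda>0$, a lift is linearly stable exactly when its base is $\mathbb{CP}^2$.

\section{Einstein manifolds in higher dimensions}

The cancellation (\ref{cancel}) depends on the splitting of $so(4)$. In higher dimensions we replace it by an integral formula and a study of the gradient flow of $|K|^2$.

\medskip\noindent
{\bf Global rigidity}. \emph{Let $(N,G)$ be a complete connected Einstein manifold of dimension $n\geq4$, with a Killing field $K\not\equiv0$. If $N$ is noncompact, assume that $|K|(x)/\mathrm{dist}(x,x_0)\to0$ at infinity. Then Eq.~(\ref{cond}) holds if and only if one of the following holds:}
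\begin{itemize}
\item[(a)] \emph{$N$ is a spherical space form;}
\item[(b)] \emph{$\Lambda=0$ and $K$ is parallel;}
\item[(c)] \emph{after constant rescalings of $G$ and $K$, the manifold is Sasaki-Einstein with Reeb field $K$.}
\end{itemize}

We have already seen that each case satisfies Eq.~(\ref{cond}). For the converse, first let $\Lambda\leq0$. Along a unit-speed geodesic $c(t)$, the field $K$ is a Jacobi field. Wherever $K\neq0$, Eq.~(\ref{cond}) gives
\begin{equation}
|K|\,|K|''=|K'|^2-(|K|')^2-k\left(|K|^2-\ip{K}{c'}^2\right)\geq0.
\end{equation}
A continuous nonnegative function that is convex where it is positive is convex. So $|K|$ is a convex function of sublinear growth on the real line, and it is constant. Section 3 gives case (b).

Now let $\Lambda>0$ and normalize $k=1$. Then $N$ is closed. If $|K|$ is constant, the structure is K-contact, and \cite{bg} gives case (c). Assume from now on that $h_N=\frac12|K|_G^2$ is nonconstant. We must show that $W=0$.

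Consider the cone $C=(0,\infty)\times N$ with metric $dr^2+r^2G$, and its Euler field $V=r\partial_r$. The cone is Ricci-flat and $\nabla_XV=X$. Its curvature vanishes when any argument is $V$, and as a $(1,3)$-tensor it equals $W$ on vectors tangent to $N$. The lift of $K$ is a Killing field that commutes with $V$ and satisfies $R(X,K)K=0$. Section 3 therefore applies to $C$ with $k=0$.

For the rest of this section, $R,\Phi,Z,B,D$ refer to the cone. With $S=-\Phi^2$, Eqs.~(\ref{killing}), (\ref{hess}) and (\ref{second}) read
\begin{equation}\label{cone}
\nabla_X\Phi=B_X,\qquad\nabla_XZ=SX,\qquad\nabla_XS=D_X,\qquad\mathrm{tr}\,S=\text{constant}.
\end{equation}
We also have
\begin{equation}\label{euler}
\Phi V=K,\qquad SV=Z=2h_NV+\mathrm{grad}_G\,h_N.
\end{equation}
The tensor $B$ vanishes when any argument is $V$ or $K$. Hence $D_V=0$ and $D_XV=0$.

\medskip
The first step is to prove that $\Phi$ is parallel along $Z$. By Eq.~(\ref{cone}), $2S$ is the Lie derivative of a Ricci-flat metric along $Z$. It therefore solves the linearized Ricci-flat equation. As its trace is constant, that equation is
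\begin{equation}\label{linear}
\Delta S_{jl}=\nabla_i\nabla_jS_{il}+\nabla_i\nabla_lS_{ij}.
\end{equation}
Put $D_{ijl}=\nabla_iS_{jl}$ and consider the one-form $J_i=S_{jl}(D_{ijl}-2D_{jil})$. By Eq.~(\ref{linear}), the second derivatives of $S$ cancel in its divergence:
\begin{equation}\label{div}
\nabla_iJ_i=D_{ijl}D_{ijl}-2D_{ijl}D_{jil}.
\end{equation}
For a general tensor $D$ the right side has no sign. For $D_X=-(B_X\Phi+\Phi B_X)$, Appendix B shows that it is a square:
\begin{equation}\label{square}
D_{ijl}D_{ijl}-2D_{ijl}D_{jil}=\tfrac13P_{ijl}P_{ijl},
\end{equation}
where
\begin{equation}\label{P}
P(X,Y,U)=B(\Phi X,Y,U)+B(\Phi Y,U,X)+B(\Phi U,X,Y).
\end{equation}
The one-form $J$ is invariant under dilations of the cone, and $J(V)=0$ because $D_V=0$ and $D_XV=0$. So $J$ is the pullback of a one-form on $N$, and at $r=1$ its divergence is the divergence on $N$. Integrating Eq.~(\ref{div}) over $N$ gives $P=0$ at $r=1$, and then everywhere by scaling. Set $X=K$ in Eq.~(\ref{P}). The last two terms vanish and $\Phi K=-Z$, so
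\begin{equation}\label{parallel}
\nabla_Z\Phi=B_Z=0.
\end{equation}

\medskip
The second step uses the flow of $Z$. This flow is complete by Eq.~(\ref{euler}), since $N$ is closed. It preserves the dense open set $\mathcal U\subset C$ lying over $\{dh_N\neq0\}$. Let $\gamma(t)$, $t\in\mathbb R$, be a flow line in $\mathcal U$, and choose a parallel orthonormal frame along it. By Eq.~(\ref{parallel}), $\Phi$ and $S$ are constant matrices in this frame. Since $\nabla_ZV=Z=SV$, we have $V(t)=e^{tS}V(0)$.

By Eq.~(\ref{euler}), $V(0)$ is not an eigenvector of the symmetric matrix $S$. It therefore has nonzero components for two eigenvalues $s_-<s_+$. Consequently, for some $c_0>0$,
\begin{equation}\label{growth}
r(\gamma(t))=|V(t)|\geq c_0\max\left(e^{s_-t},e^{s_+t}\right)\qquad\text{for all }t\in\mathbb R.
\end{equation}
This estimate has the following consequence.

\medskip\noindent
{\bf Vanishing along the flow}. \emph{Suppose that the components of a tensor $T$ along $\gamma$ satisfy $\dot T=LT$ for a constant matrix $L$, and that $r^p|T|$ is bounded for some $p>0$. Then $T=0$ along $\gamma$.}

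\medskip
To see this, put $s=\frac12(s_-+s_+)$ and $y(t)=e^{pst}T(t)$. By Eq.~(\ref{growth}), $y$ decays exponentially as $t\to+\infty$ and as $t\to-\infty$. It solves $\dot y=(L+ps)y$, so its Fourier transform obeys $(i\omega-L-ps)\hat y(\omega)=0$. The matrix is invertible for all but finitely many $\omega$. Hence $y=0$.

\medskip
The third step applies this statement twice. Differentiate Eq.~(\ref{parallel}) in a direction $X$ and use the Ricci identity for $\Phi$. This gives
\begin{equation}\label{odeB}
(\nabla_ZB)_X=-B_{SX}+[R(Z,X),\Phi].
\end{equation}
By the pair symmetry of the curvature and the first identity (\ref{first}),
\begin{equation}\label{RZ}
\ip{R(Z,X)Y}{U}=\ip{R(Y,U)Z}{X}=\ip{D_YU-D_UY}{X}.
\end{equation}
The right side is linear in $B$, with coefficients depending only on $\Phi$. So Eq.~(\ref{odeB}) is a linear equation for $B$ with constant coefficients along $\gamma$. The function $r|B|$ is invariant under dilations, and it is bounded because $N$ is closed. We conclude that $B=0$ on $\mathcal U$.

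Then $D=0$, and Eq.~(\ref{RZ}) gives $R(Z,X)=0$ on $\mathcal U$. Differentiating this relation and using the second Bianchi identity, we obtain
\begin{equation}
(\nabla_ZR)(X,Y)=-R(SX,Y)-R(X,SY).
\end{equation}
This equation also has constant coefficients along $\gamma$, and $r^2|R|$ is bounded. Hence $R=0$ on $\mathcal U$, and on $C$ by continuity.\footnote{Once $B=0$ is known, this last conclusion also follows from \cite{tanno,gallot}.} So $W=0$ on $N$, which is case (a). This proves global rigidity. \hfill$\square$

\section{Discussion}

Neither global hypothesis in section 5 can be dropped when $n\geq6$. Let $\Sigma$ be a closed Ricci-flat manifold of dimension $n-2$ that is not flat, such as the product of a K3 surface and a torus. The rotation field on $\mathbb R^2\times\Sigma$ satisfies Eq.~(\ref{cond}), grows linearly and is not parallel. Next let $\Sigma$ be Einstein with $\mathrm{Ric}=(n-3)g_\Sigma$ and nonconstant curvature, and consider
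\begin{equation}
G=dt^2+\cos^2t\,d\psi^2+\sin^2t\,g_\Sigma,\qquad 0<t<\pi/2.
\end{equation}
Its cone is an open subset of the product of $\mathbb R^2$ with the cone over $\Sigma$. Thus $G$ is an incomplete Einstein metric with $k=1$ and $W\neq0$, and $K=\partial_\psi$ is a solution of Eq.~(\ref{cond}) of nonconstant length. These examples also show that five is the largest dimension in which local rigidity holds.

The pointwise argument of section 4 needs a positive definite metric only on $K^\perp$. It therefore applies to a five-dimensional Lorentzian Einstein metric with a timelike Killing field. If Eq.~(\ref{cond}) holds, the whole Weyl tensor vanishes wherever $\ip{K}{K}$ has nonzero gradient. For stationary observers this is a five-dimensional counterpart of Haddow's result \cite{haddow}.

Our results concern the metrics that retain the self-duality equations (\ref{sd}). They do not classify all Kaluza-Klein Einstein metrics or decide their stability. For example, the non-Sasakian Wang-Ziller metrics on circle bundles over $\mathbb S^2\times\mathbb S^2$ \cite{wz} have a constant scalar field but $\ff_{(+-)}\neq0$. We also leave open the classification of complete solutions of Eq.~(\ref{cond}) with $n\geq6$ and $\Lambda\leq0$ when the growth of $K$ is unrestricted.

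\appendix

\section{Derivation of the first identity}

Let $Q$ be the endomorphism $QY=\nabla_YZ$ given by Eq.~(\ref{hess}). Differentiating it with the help of Eq.~(\ref{killing}) gives $(\nabla_XQ)Y=D_XY+k\,E(X,Y)$, where
\begin{equation}
E(X,Y)=-(X\wedge K)\Phi Y-\Phi(X\wedge K)Y-2\ip{Z}{X}Y+\ip{\Phi X}{Y}K+\ip{K}{Y}\Phi X.
\end{equation}
Since $\Phi K=-Z$ and $\ip{K}{\Phi Y}=\ip{Z}{Y}$, this simplifies to
\begin{equation}
E(X,Y)=-\ip{Z}{Y}X-\ip{X}{Y}Z-2\ip{Z}{X}Y.
\end{equation}
Hence $E(X,Y)-E(Y,X)=(X\wedge Y)Z$, and the Ricci identity gives
\begin{equation}
R(X,Y)Z=(\nabla_XQ)Y-(\nabla_YQ)X=D_XY-D_YX+k(X\wedge Y)Z.
\end{equation}
Comparison with Eq.~(\ref{weyl}) yields Eq.~(\ref{first}).

\section{The sum of squares}

We prove Eq.~(\ref{square}), using only the skewness of $\Phi$ and the algebraic symmetries of $B$. Extend all tensors complex-multilinearly. Choose a unitary basis $u_a$ of the complexified tangent space with $\Phi u_a=i\lambda_au_a$ and $\lambda_a$ real. For an ordered triple $(a,b,c)$ put
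\begin{gather*}
m_1=B(u_a,u_b,u_c),\qquad m_2=B(u_b,u_c,u_a),\qquad m_3=B(u_c,u_a,u_b),\\
d_1=\lambda_b-\lambda_c,\qquad d_2=\lambda_c-\lambda_a,\qquad d_3=\lambda_a-\lambda_b.
\end{gather*}
Then $m_1+m_2+m_3=0$ and $d_1+d_2+d_3=0$. Let $x_j=d_jm_j$, with no sum. The tensor
\[
D(X,Y,U)=\ip{D_XY}{U}=-B(X,\Phi Y,U)+B(X,Y,\Phi U)
\]
is symmetric in its last two arguments. Therefore
\begin{equation}
D(u_a,u_b,u_c)=-ix_1,\qquad D(u_b,u_a,u_c)=-ix_2.
\end{equation}
Moreover,
\begin{equation}\label{Pcomp}
P(u_a,u_b,u_c)=i(\lambda_am_1+\lambda_bm_2+\lambda_cm_3)=i(d_1m_2-d_2m_1).
\end{equation}
The left side of Eq.~(\ref{square}) is the sum of $|x_1|^2-2\,\mathrm{Re}(x_1\bar x_2)$ over all ordered triples. Averaging over cyclic permutations, it equals one third of the sum of
\begin{align}
&|x_1|^2+|x_2|^2+|x_3|^2-2\,\mathrm{Re}(x_1\bar x_2+x_2\bar x_3+x_3\bar x_1)\nonumber\\
&\qquad=|x_3-x_1-x_2|^2-4\,\mathrm{Re}(x_1\bar x_2)\nonumber\\
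&\qquad=|d_1m_2+d_2m_1|^2-4d_1d_2\,\mathrm{Re}(m_1\bar m_2)=|d_1m_2-d_2m_1|^2.
\end{align}
Here we used $x_3=(d_1+d_2)(m_1+m_2)$. Together with Eq.~(\ref{Pcomp}), this proves Eq.~(\ref{square}).

\end{document}
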